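# Small-delay limits of the delay KdV and Boussinesq equations for general initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction of Nakata's delay KdV equation to the KdV equation, known formally and for $N$-soliton solutions, is proved for general initial data. The convergence holds in $H^{-1}(\mathbb R)$, uniformly on every bounded time interval. More generally, all limits are determined for data that are bounded in $H^{-1}$ and have bounded rescaled energy. Each limit is a KdV solution whose initial value is the weak limit of the data plus an explicit signed measure. Neither the exponent $-1$ nor the energy bound can be relaxed. A convergence result for the delay Boussinesq (BSQ) equation is also given.

## 1 Introduction

Equations with delay describe systems that respond to their own past, and exact solutions are known for such models of traffic [1, 2]. Integrable examples first appeared among ordinary equations, as delay analogues of the Painlevé equations [3, 4].

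For partial equations, delay versions of the two-dimensional Toda lattice were studied in [5, 6], and Nakata and Maruno [7] gave a general construction of delay soliton equations. Nakata [8] then obtained delay KdV, BSQ and KP equations. He showed that they reduce formally to the classical equations as the delay tends to $0$, and that their $N$-soliton solutions converge. Lax pairs of the delay Lotka–Volterra and Toda equations were found later [9]. In a moving frame, the delay KdV equation used for the KdV limit is Bogoyavlenskii's integro-differential equation [10], which belongs to the nonlocal Toda family [11, 12]. To our knowledge, it has not been decided whether its general solutions converge to KdV solutions.

For other models this question has been answered at decreasing regularity. Hong, Kwak and Yang [13] treated the Fermi–Pasta–Ulam chain in $H^r$, $r>3/4$. Koch and Liu treated the Toda lattice in $H^1$ [14], and then the Fermi–Pasta–Ulam chain at low regularity, with a global-in-time result in $L^2$ [15]. Chapouto, Li, Oh and Zhao [16] treated the intermediate long wave equation in $L^2$. The natural endpoint is $H^{-1}$, since the KdV equation is well posed there [17] and ill posed below it [18].

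In section 2 we reach this endpoint for the delay KdV equation, and we classify the limits of weakly convergent data. In section 3 we compute the effect of short waves and show that the hypotheses are sharp. In section 4 we treat the delay BSQ equation, where an elementary argument suffices.

Our method uses Kato's smoothing effect [19] at the level of a Miura variable, as Buckmaster and Koch [20] did for the KdV equation. The scheme of compactness followed by uniqueness was used for the Ablowitz–Ladik lattice in [21]. The uniqueness theorem that we need is due to Klaus, Koch and Liu [22].

## 2 The KdV limit of the delay KdV equation

The argument has four steps.

- **Step-1.** A Miura transformation gives a delay Gardner equation with an exact local energy identity (subsection 2.2).
- **Step-2.** We invert this transformation and deduce a smoothing estimate that is uniform in the delay (subsections 2.3 and 2.4).
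- **Step-3.** We pass to the limit and verify that the limit lies in the uniqueness class of [22] (subsection 2.5).
- **Step-4.** We identify its initial value (subsection 2.6).

### 2.1 The delay KdV equation

Let $0<h\le1$ be the delay. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and $f^\pm(x)=f(x\pm h)$, and we set

$$
Mf(x)=\frac1h\int_{x-h}^xf,\qquad M^*f=(Mf)^+,\qquad \partial_h=\frac2h(1-M),\qquad \mathcal D=\frac{h^2}{3}\partial_s+\partial_x .
$$

Thus $M^*$ is the adjoint of $M$, and $\partial_xMf=(f-f^-)/h$. The symbol of $M$ is $m(hk)$, where $m(\omega)=(1-e^{-i\omega})/(i\omega)$. We have $m(\omega)=1-i\omega/2+O(\omega^2)$, $|m(\omega)|\le2/|\omega|$, and $|m(\omega)|<1$ for $\omega\neq0$. Hence the symbol $\delta_h$ of $\partial_h$ satisfies

$$
\operatorname{Re}\delta_h\ge0,\qquad |\delta_h(k)|\asymp\min(|k|,h^{-1}),\qquad \delta_h(k)\to ik\quad(h\to0).\tag{1}
$$

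The parameters chosen in [8] for the KdV limit are $a_1=3\xi$, $a_2=4\xi^3$, $a_3=-\xi$, $\sigma=0$ and $b_1=2\xi^2$. With $h=2\xi$ and $a=1+\frac{h^2}2U$, the delay KdV equation is then $\partial_x\mathcal D\log a=h^{-2}(a^++a^--2a)$. For decaying solutions it is equivalent to

$$
\mathcal D\log a=\partial_xMM^*a.\tag{2}
$$

Its formal limit is

$$
-4U_s+6UU_x+U_{xxx}=0.\tag{3}
$$

By [17], the solution map of (3) extends from the Schwartz class to a jointly continuous flow $S(s)$ on real $H^{-1}(\mathbb R)$.

We define the rescaled energy by

$$
E_h=h^{-2}\int V(a)\,dx,\qquad V(a)=a-1-\log a .
$$

When $a$ is close to $1$, it is close to $h^2\|U\|^2/8$. We shall often use the identity

$$
V(ab)=V(a)+V(b)+(a-1)(b-1).\tag{4}
$$

Put $\mathcal V=h^{-4}V(a)$, and split $U=U^\flat+U^\sharp$, where $U^\sharp$ is the restriction of $U$ to the set $\{a>2\}$. Since $V(1+v)$ dominates a multiple of $\min(v^2,|v|)$, we have

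$$
(U^\flat)^2\le C\mathcal V,\qquad 0\le U^\sharp\le Ch^2\mathcal V,\qquad \|hU^\flat\|^2+\|U^\sharp\|_{L^1}\le CE_h.\tag{5}
$$

Moreover $M\mathcal V\le h^{-3}E_h$. When $hE_h\le1$, the first two inequalities in (5) therefore give

$$
(M|U|)^2\le CM\mathcal V\le Ch^{-3}E_h.\tag{6}
$$

We call a real initial value *admissible* if it belongs to $H^1$ and the corresponding $a$ is positive. No uniform bound on its $H^1$ norm will be assumed.

**Lemma 2.1.** *For admissible data, (2) has a unique solution with $\log a\in C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$, and $E_h$ is conserved.*

*Proof.* In the frame moving with velocity $3/h^2$, (2) is an ordinary differential equation for $\log a$ in the Banach algebra $H^1$. The energy is conserved because $\mathcal DV(a)=(a-1)\partial_xMM^*(a-1)$ and $\partial_xMM^*$ is skew-adjoint. By (5) it bounds $\|M|a-1|\|_\infty$, so $\|\log a\|_\infty$ grows at most linearly. Since $\partial_xMM^*$ maps $L^2$ into $H^1$, Gronwall's inequality bounds the $H^1$ norm on bounded intervals. ∎

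The main result is the following.

**Theorem 2.2.** *Let $h\to0$ along a sequence, and let $U_h$ solve (2) with admissible data $U_h^0$. Assume that $U_h^0\rightharpoonup U^0$ weakly in $H^{-1}$ and that $\sup_hE_h<\infty$. Define*

$$
p_h=(2+\partial_h)^{-1}MU_h^0,\qquad p=(2+\partial_x)^{-1}U^0,\qquad \mu_h=p_h^2+hU_h^0p_h-p^2.\tag{7}
$$

*(i) The functions $\mu_h$ are bounded in $L^1$. Along any subsequence on which they converge in distributions to a finite signed measure $\mu$,*

$$
U_h\to S(s)(U^0+\mu)\quad\text{in }L^1_{\rm loc}(\mathbb R_s;H^{-1}_{\rm loc}).
$$

*In particular, $U_h$ converges to $S(s)U^0$ if and only if $\mu_h\to0$ in distributions.*

*(ii) If $U_h^0\to U^0$ strongly in $H^{-1}$, then $\mu_h\to0$ in distributions.*

*(iii) If $U_h^0\to U^0$ strongly in $H^{-1}$ and $E_h\to0$, then for every $T>0$*

$$
\sup_{|s|\le T}\|U_h(s)-S(s)U^0\|_{H^{-1}}\to0 .
$$

**Remark 2.3.** Part (iii) applies to every $U^0\in H^{-1}$. Let $U_h^0$ be its Fourier truncation to $|k|\le1/h$. Dominated convergence gives $h\|U_h^0\|\to0$, and so $h^2\|U_h^0\|_\infty\le Ch^{3/2}\|U_h^0\|\to0$. These data are admissible for small $h$, and $E_h\to0$. If $U^0\in H^1$, one may simply take $U^0_h=U^0$.

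In the proof, $A$ is a bound for $\|U_h^0\|_{H^{-1}}+E_h$, and $\kappa\ge1$ is a parameter. We take $h$ small in terms of $A$ and $\kappa$, so that in particular $\kappa h\le1$. The constants $C$ never depend on $h$. The constants $C_A$ depend only on $A$, and $C_0$ is absolute.

### 2.2 The delay Gardner equation

Put $\theta=(1+\kappa h)^{-1}$. For a positive function $c$, we consider the transformation

$$
g=\theta M(c-1),\qquad q=e^{-g},\qquad a=cq,\tag{8}
$$

and the delay Gardner equation

$$
\mathcal D\log c=-\theta^{-1}\partial_xM^*q.\tag{9}
$$

**Lemma 2.4.** *If $\log c(0)\in H^1$, then (9) has a global solution in the class of Lemma 2.1, and $a=cq$ solves (2). For a smooth bounded function $\phi(x)$ with bounded derivative $\chi$,*

$$
\frac{h^2}3\frac{d}{ds}\int\phi V(c)=\int\Big\{\theta^{-1}(M\chi)V(a)+\alpha_1V(c)+\alpha_2V(q)\Big\},\tag{10}
$$

*where $\alpha_1=\chi-\theta^{-1}M\chi$ and $\alpha_2=\theta^{-2}\chi^--\theta^{-1}M\chi$. In particular, $\int V(c)$ is conserved.*

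*Proof.* Local existence follows as in Lemma 2.1. From $hg_x=\theta(c-c^-)$ we obtain $cq^+=a^++h\theta^{-1}q_x^+$. Thus (9) gives

$$
\theta\,\mathcal Dc=\frac{a-cq^+}{h}=-\partial_xM^*a-\theta^{-1}q_x^+ .
$$

Applying $M$ yields $\mathcal Dg=-\partial_xMM^*a+\mathcal D\log c$, which is (2).

Next, $\mathcal DV(c)=(c-1)\mathcal D\log c$, so the left side of (10) equals

$$
\int\chi V(c)+\theta^{-1}\int(q-1)\,\partial_xM\big(\phi(c-1)\big).
$$

We substitute

$$
\partial_xM\big(\phi(c-1)\big)=(M\chi)(c-1)+\theta^{-1}\phi^-g_x,\qquad (q-1)g_x=-\partial_xV(q),
$$

and integrate by parts. By (4), $(c-1)(q-1)=V(a)-V(c)-V(q)$, and (10) follows.

Finally, Jensen's inequality gives

$$
V(1+g/\theta)=V(Mc)\le MV(c)\le h^{-1}\int V(c).\tag{11}
$$

Hence $g$ stays bounded, and global existence follows as in Lemma 2.1. ∎

**Remark 2.5.** Transformation (8) is the Riccati form of the Lax pair

$$
h\psi_x=-\lambda a\psi^-,\qquad h\mathcal D\psi=\lambda^{-1}\psi^++(M^*a)\psi,
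$$

with $\theta c=-h\psi_x/\psi$ and $\lambda=\theta e^{-\theta}$. Lax representations of (2) go back to [10, 11]. Here $\lambda$ approaches $1/e$, the value at which the two real exponential solutions of the free equation $h\psi_x=-\lambda\psi^-$ merge.

### 2.3 The inverse transformation

Write $g=h\gamma$, and define

$$
N=N(\gamma)=U(e^{h\gamma}-1)+\frac2{h^2}(e^{h\gamma}-1-h\gamma).
$$

The relation $c=ae^g$ and (4) give

$$
c-1=g+\frac{h^2}2(U+N),\qquad V(c)=V(a)+\frac{h^2}2N.\tag{12}
$$

Therefore (8) is equivalent to $c=ae^{h\gamma}$ together with

$$
(2\kappa+\partial_h)\gamma=M(U+N).\tag{13}
$$

Let $G_\kappa=(2\kappa+\partial_h)^{-1}M$ and $R_\kappa=(2\kappa+\partial_x)^{-1}$. By (1), the symbol of $G_\kappa$ is bounded by $C_0/(\kappa+|k|)$ and converges pointwise to that of $R_\kappa$. We use the norm $\|f\|_*=\|f\|+h^{1/2}\|f\|_\infty$. The identity $G_\kappa f=\theta M(G_\kappa f+\frac h2f)$ gives

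$$
\|G_\kappa f\|_*\le2\|G_\kappa f\|+h^{3/2}\|Mf\|_\infty .
$$

Plancherel's theorem and (6) now show that

$$
\|G_\kappa f\|_*\le C_0\kappa^{-1/2}\|f\|_{L^1},\qquad \|G_\kappa U_h^0\|_*\le C_A.\tag{14}
$$

**Lemma 2.6.** *There are $\kappa_0$ and $K$, depending only on $A$, with the following property. For $\kappa\ge\kappa_0$ and small $h$, the solution of (2) is the image under (8) of a solution of (9). For all $s$,*

$$
\|\gamma\|_*\le K,\qquad h^{-2}\int V(c)\le K,\qquad \|\gamma\|^2\le(2+Ch^{1/2})\,h^{-2}\int V(c).\tag{15}
$$

*Proof.* At $s=0$ we solve $\gamma=G_\kappa U_h^0+G_\kappa N(\gamma)$ in the ball $\|\gamma\|_*\le2C_A$, with $C_A$ from (14). In this ball $|h\gamma|\le1$ for small $h$. We have $N(0)=0$ and

$$
\|N(\gamma)-N(\tilde\gamma)\|_{L^1}\le C_0\big(\|hU^\flat\|+\|\gamma\|+\|\tilde\gamma\|\big)\|\gamma-\tilde\gamma\|+C_0h\|U^\sharp\|_{L^1}\|\gamma-\tilde\gamma\|_\infty .
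$$

By (5), the right side is at most $C_A\|\gamma-\tilde\gamma\|_*$. By (14), the map is a contraction of the ball when $\kappa$ is large in terms of $A$.

The fixed point satisfies $g=\theta M(ae^g-1)$, so $g\in H^1$ and $\log c(0)\in H^1$. We evolve $c$ by (9). Its image is the given solution, by uniqueness in Lemma 2.1.

By (12), the conserved quantity $h^{-2}\int V(c)=E_h+\frac12\int N$ is at most $C_A$. Then (11) gives $|g|\le C_Ah^{1/2}$ at all times. Hence $V(1+g/\theta)\ge(1-Ch^{1/2})g^2/2$, and integrating $V(Mc)\le MV(c)$ proves (15). ∎

It follows from (5) and (15) that, uniformly in $s$,

$$
N=\gamma^2+hU^\flat\gamma+O_{L^1}(h^{1/2}).\tag{16}
$$

We also record the following form of (13):

$$
U_h=(2\kappa+\partial_h)\gamma-MN+\tfrac h2\partial_hU^\flat+(1-M)U^\sharp.\tag{17}
$$

### 2.4 A smoothing estimate

For $y\in\mathbb R$, let $\zeta=\operatorname{sech}(x-y)$, $\phi=\tanh(x-y)$ and $\chi=\phi'=\zeta^2$. The derivatives of $\zeta$ and its translates by distances at most $1$ are bounded by $C\zeta$. Define

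$$
I(s)=\int\chi\mathcal V\,dx,\qquad Z=h^{-3}\big(V(c)-V(q)\big).
$$

**Proposition 2.7.** *For every $T>0$, uniformly in $y$ and in small $h$,*

$$
\int_{-T}^T\Big(I+\|\zeta\partial_h\gamma\|^2+\|\partial_x(\zeta M\gamma)\|^2+\|\zeta\gamma^2\|^2\Big)ds\le C.\tag{18}
$$

*Proof.* We first work at a fixed time, and put $P=\|\zeta\partial_h\gamma\|$ and $Q=\|\zeta\gamma^2\|$. Since $|U+N|\le C(|U|+\gamma^2)$, equations (13) and (6) give

$$
|\partial_h\gamma|^2\le C\big(M\mathcal V+M(\gamma^4)+\gamma^2\big).
$$

Hence $P\le C(\sqrt I+Q+1)$.

By (1), $|k\,m(hk)|\le C|\delta_h(k)|$. The commutators of $\zeta$ with $\partial_h$ and with $\partial_xM$ are bounded on $L^2$ uniformly in $h$. Therefore

$$
\|\partial_x(\zeta M\gamma)\|\le C+C\|\partial_h(\zeta\gamma)\|\le C(1+P).
$$

Using $\gamma=M\gamma+\frac h2\partial_h\gamma$, the inequality $\|f\|_\infty^2\le\|f\|\|f'\|$ and (15), we obtain

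$$
Q\le\|\gamma\|\,\|\zeta M\gamma\|_\infty+\tfrac h2\|\gamma\|_\infty P\le C(1+P)^{1/2}+Ch^{1/2}P .
$$

For small $h$, these three inequalities give

$$
P+Q+\|\partial_x(\zeta M\gamma)\|\le C(1+\sqrt I).\tag{19}
$$

It remains to estimate $I$. By (12),

$$
Z=h\mathcal V+\frac U2\,\frac{e^{h\gamma}-1}{h}+\frac{2(\sinh h\gamma-h\gamma)}{h^3}.\tag{20}
$$

By (5) and (15), $|U^\sharp\gamma|\le Ch^{3/2}\mathcal V$. The Cauchy–Schwarz inequality and (19) thus yield

$$
\int\chi|Z|\le C(hI+\sqrt I+1).\tag{21}
$$

The coefficients in (10) cancel to first order. Indeed, Taylor's formula gives

$$
\alpha_1=h(\tfrac12\chi'-\kappa\chi)+O(h^2\chi),\qquad \alpha_2=-h(\tfrac12\chi'-\kappa\chi)+O(h^2\chi).
$$

Consequently

$$
|\alpha_1V(c)+\alpha_2V(q)|=|h^3\alpha_1Z+(\alpha_1+\alpha_2)V(q)|\le Ch^4\chi\,(|Z|+\gamma^2).
$$

We divide (10) by $h^4$ and use $M\chi\ge\chi/2$. For small $h$,

$$
\frac13\frac d{ds}\int\phi\,h^{-2}V(c)\ge\frac12I-C(hI+\sqrt I+1)\ge\frac14I-C .
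$$

The integral on the left is bounded by $K$ in absolute value. Integration in $s$ and (19) prove (18). ∎

### 2.5 The continuum limit

The limit of (9) will be the Gardner equation

$$
w_s=\partial_x\Big(\tfrac14w_{xx}+\tfrac32\kappa w^2-\tfrac12w^3\Big).\tag{22}
$$

The classical Miura map $\mathcal B_\kappa(w)=w_x+2\kappa w-w^2$ sends its smooth solutions to solutions of (3). We use the following result. The normalization of [22] is recovered by passing to $-w(x,-4t)$; see also [23, section 6.1].

**Theorem A** (Klaus, Koch and Liu [22]). *Let $\kappa\ge1$ and $w^0\in L^2(\mathbb R)$. There is exactly one distributional solution $w\in C(\mathbb R;L^2)\cap L^\infty(\mathbb R;L^2)$ of (22) such that $w(0)=w^0$, $w_x\in L^2_{\rm loc}(\mathbb R^2)$, and*

$$
\lim_{|y|\to\infty}\int_{-T}^T\int_{y-1}^{y+1}w_x^2\,dx\,ds=0\quad\text{for all }T>0.\tag{23}
$$

*It depends continuously on $w^0$ as an element of $C([-T,T];L^2)$.*

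Approximation by smooth data shows that this solution satisfies $\mathcal B_\kappa(w(s))=S(s)\mathcal B_\kappa(w^0)$.

**Lemma 2.8.** *Along a subsequence, the following holds for every integer $\kappa\ge\kappa_0$. We have $\gamma(s)\rightharpoonup w_\kappa(s)$ in $L^2$, locally uniformly in $s$, where $w_\kappa$ is a weakly continuous solution of (22) with $\|w_\kappa(s)\|\le K$. Moreover,*

$$
U_h\to U=\mathcal B_\kappa(w_\kappa)\quad\text{in }L^1_{\rm loc}(\mathbb R_s;H^{-1}_{\rm loc}).
$$

*For each $T$, the functions $U$, $\partial_xw_\kappa$ and $w_\kappa^3$ are bounded in $L^2((-T,T)\times(y-1,y+1))$ uniformly in $y$.*

*Proof.* Put $\ell=h^{-1}\theta M\log c$. Since $\log c=c-1-V(c)$, we have $\ell=\gamma+O_{L^1}(h)$. We apply $\theta M$ to (9) and use $q-1=V(q)-g$. This gives the exact equation

$$
\frac13\ell_s=\partial_x\Big[\frac{M^*M-1}{h^2}\gamma+\theta MZ-M\,\frac{M^*-\theta}{h}\,\frac{V(q)}{h^2}\Big].\tag{24}
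$$

On test functions, $h^{-2}(M^*M-1)\to\frac1{12}\partial_x^2$ and $h^{-1}(M^*-\theta)\to\kappa+\frac12\partial_x$. By (18) and (21), for $\varphi\in C_c^\infty(\mathbb R)$ and $|s|,|s'|\le T$,

$$
|\langle\gamma(s)-\gamma(s'),\varphi\rangle|\le C_\varphi\big(|s-s'|^{1/2}+h\big).
$$

The Arzelà–Ascoli argument and a diagonal choice give the stated weak convergence. We write $w=w_\kappa$.

By Rellich's theorem and dominated convergence, $M\gamma\to w$ in $L^2_{\rm loc}(\mathbb R_s;H^{-1}_{\rm loc})$. By (18), $M\gamma$ is bounded in $L^2_{\rm loc}(\mathbb R_s;H^1_{\rm loc})$, and $\gamma-M\gamma=O(h)$ in $L^2_{\rm loc}(\mathbb R^2)$. Thus $\gamma\to w$ in $L^2_{\rm loc}(\mathbb R^2)$. The $L^4$ bound in (18) improves this to convergence in $L^3_{\rm loc}$.

By (5) and (18), $U^\flat$ is bounded in $L^2_{\rm loc}(\mathbb R^2)$, while $U^\sharp$, $U^\sharp\gamma$ and $h\mathcal V$ tend to $0$ in $L^1_{\rm loc}$. Hence $N\to w^2$ in $L^1_{\rm loc}$. Now (17) shows that $U_h\to U=\mathcal B_\kappa(w)$ in the stated sense. Here we use that $L^1\subset H^{-1}$ and that $\partial_h:L^2\to H^{-1}$ is uniformly bounded and converges strongly to $\partial_x$. It also follows that $U^\flat\rightharpoonup U$ in $L^2_{\rm loc}$.

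By (20), $Z\to\frac12Uw+\frac13w^3$ in distributions, and $h^{-2}V(q)\to\frac12w^2$. The limit of (24) is therefore

$$
\tfrac13w_s=\partial_x\Big[\tfrac1{12}w_{xx}+\tfrac12Uw+\tfrac13w^3-\tfrac\kappa2w^2-\tfrac12ww_x\Big].
$$

Substituting $U=\mathcal B_\kappa(w)$ gives (22).

The bounds on $U$ and $w_x$ follow from (18) by lower semicontinuity. The bound on $w^3$ follows from $\int_Jw^6\le C\|w\|^4\|w\|_{H^1(J)}^2$ for intervals $J$ of length $2$. ∎

The solutions $U_h$ may carry short waves that cross the line with velocity of order $h^{-2}$. For this reason (23) cannot be read off from (18). We obtain it by varying $\kappa$ after taking the limit. A reduction to Theorem A through tail estimates also appears in [23], for a different class of solutions.

**Lemma 2.9.** *Each $w_\kappa$ satisfies (23), belongs to $C(\mathbb R;L^2)$, and has constant $L^2$ norm.*

*Proof.* Since $w_x$ and $w^3$ belong to $L^2_{\rm loc}$, we can mollify (22) in $x$, multiply by $\varphi$ times the mollified solution, and remove the mollifier. For $\varphi\in C_c^\infty(\mathbb R)$ and all $s_1<s_2$, this gives

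$$
\Big[\int\varphi w^2\Big]_{s_1}^{s_2}=\int_{s_1}^{s_2}\!\!\int\Big\{\varphi'\Big(\tfrac34w_x^2+\tfrac34w^4-2\kappa w^3\Big)-\tfrac14\varphi'''w^2\Big\}.\tag{25}
$$

Fix $\eta\in C_c^\infty$ equal to $1$ on $[-1,1]$. Let $\Phi_\kappa(y)$ be the right side of (25) with $\varphi'$ replaced by $\eta^2(x-y)$. Taking $\varphi'=\eta^2(x)-\eta^2(x-y)$ in (25), we find

$$
|\Phi_\kappa(y)-\Phi_\kappa(0)|\le C_\eta\big(\|w_\kappa(s_1)\|^2+\|w_\kappa(s_2)\|^2\big).
$$

On the rectangle $(s_1,s_2)\times(y+\operatorname{supp}\eta)$, the $L^2$ norm of $w_\kappa$ tends to $0$ as $|y|\to\infty$, and its $L^6$ norm stays bounded. Its $L^3$ and $L^4$ norms therefore tend to $0$, and so does the $L^2$ norm of $\partial_xw_\kappa-U$. Consequently

$$
\frac34\limsup_{|y|\to\infty}\int_{s_1}^{s_2}\!\!\int\eta^2(x-y)U^2\le\Phi_\kappa(0)+C_\eta\big(\|w_\kappa(s_1)\|^2+\|w_\kappa(s_2)\|^2\big).\tag{26}
$$

The left side does not depend on $\kappa$. We show that the right side tends to $0$ as $\kappa\to\infty$.

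For almost every $s$, we have $U(s)\in H^{-1}$ and $w_\kappa=R_\kappa(U+w_\kappa^2)$ for all $\kappa$. We choose $s_1$ and $s_2$ among these times. Since $\|R_\kappa w_\kappa^2\|\le C_0\kappa^{-1/2}K\|w_\kappa\|$, for large $\kappa$ we get

$$
\|w_\kappa(s)\|\le2\|R_\kappa U(s)\|\to0 .
$$

Next, $W=\eta w_\kappa$ satisfies

$$
(2\kappa+\partial_x)W=f,\qquad f=\eta U+\eta'w_\kappa+Ww_\kappa .
$$

Thus $\|Ww_\kappa\|\le K\|W\|_\infty\le C_0K\kappa^{-1/2}\|f\|$. For large $\kappa$ this implies $\|f\|\le2\|\eta U+\eta'w_\kappa\|$. By dominated convergence, the following hold in $L^2((s_1,s_2)\times\mathbb R)$:

$$
w_\kappa\to0,\qquad Ww_\kappa\to0,\qquad f\to\eta U,\qquad W_x=\partial_xR_\kappa f\to0 .
$$

Also $\kappa W$ is bounded in this space. Since

$$
\eta\,\partial_xw_\kappa=W_x-\eta'w_\kappa,\qquad \eta^2w_\kappa^4=(Ww_\kappa)^2,\qquad \kappa\eta^2w_\kappa^3=(\kappa W)(Ww_\kappa),
$$

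we conclude that $\Phi_\kappa(0)\to0$.

The left side of (26) therefore vanishes. The interval $(s_1,s_2)$ can be arbitrarily large, so (23) holds for every fixed $\kappa$. Letting the cutoff $\varphi$ in (25) tend to $1$ shows that $\|w_\kappa(s)\|$ is constant. Together with weak continuity, this gives strong continuity. ∎

Fix one large $\kappa$ and write $w^0=w_\kappa(0)$. By Theorem A,

$$
U(s)=S(s)\mathcal B_\kappa(w^0).\tag{27}
$$

### 2.6 The initial value of the limit

We now complete the proof of Theorem 2.2. In the proofs of (i) and (ii), all functions are taken at $s=0$.

*Proof of (i).* We have $p_h=G_1U_h^0\rightharpoonup p$ in $L^2$, and $\|p_h\|_*\le C_A$ by (14). Hence $hU^\sharp p_h=O_{L^1}(h^{1/2})$, and $\mu_h$ is bounded in $L^1$. Also $hU^\flat\rightharpoonup0$ in $L^2$, because it is bounded in $L^2$ and tends to $0$ in $H^{-1}$.

Subtracting the equation for $p_h$ from (13) gives

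$$
\gamma-p_h=G_1N-2(\kappa-1)(2+\partial_h)^{-1}\gamma .
$$

The first term is bounded in $H^{1/4}$, since $N$ is bounded in $L^1$. By (1), the second is the sum of a sequence bounded in $H^1$ and a sequence of size $O(h)$ in $L^2$. Hence $\gamma-p_h\to w^0-p$ strongly in $L^2_{\rm loc}$. By (16),

$$
N-(p_h^2+hU_h^0p_h)=(\gamma-p_h)(\gamma+p_h+hU^\flat)+O_{L^1}(h^{1/2})\to(w^0)^2-p^2
$$

in distributions. Thus $N\to(w^0)^2+\mu$, and the limit of (13) is

$$
\mathcal B_\kappa(w^0)=U^0+\mu .
$$

With (27), this identifies the limit of every convergent subsequence, which proves the convergence in (i). Since $S(s)$ is continuous at $s=0$, the limit equals $S(s)U^0$ exactly when $\mu=0$.

*Proof of (ii).* Strong convergence of the data gives $p_h\to p$ strongly in $L^2$. Since $hU^\flat\rightharpoonup0$ and $hU^\sharp p_h\to0$ in $L^1$, we get $\mu_h\to0$.

*Proof of (iii).* By (5) and (16), we now have $N-\gamma^2\to0$ in $L^1$, uniformly in $s$. At $s=0$ we compare $\gamma=G_\kappa(U_h^0+N)$ with $w^0=R_\kappa(U^0+(w^0)^2)$. By (14),

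$$
\|\gamma(0)-w^0\|\le o(1)+2C_0K\kappa^{-1/2}\|\gamma(0)-w^0\| .
$$

For large $\kappa$ this gives $\gamma(0)\to w^0$ in $L^2$. By (12), the conserved quantity $h^{-2}\int V(c)$ tends to $\frac12\|w^0\|^2$.

If $s_h\to s$, then $\gamma(s_h)\rightharpoonup w(s)$, while (15) and Lemma 2.9 give

$$
\limsup\|\gamma(s_h)\|\le\|w^0\|=\|w(s)\| .
$$

Thus $\gamma\to w$ in $C([-T,T];L^2)$. The last two terms of (17) are $O(\sqrt{E_h}+E_h)$ in $H^{-1}$. The remaining terms converge in $C([-T,T];H^{-1})$ to $\mathcal B_\kappa(w)=S(s)U^0$. ∎

## 3 Oscillating initial data

We first compute the correction $\mu$ for short waves. Let $f,B_1,\dots,B_J\in C_c^\infty(\mathbb R)$, and let $\omega_1,\dots,\omega_J>0$ be distinct. Consider the data

$$
U_h^0=f+h^{-1}\sum_jB_j(x)\cos(\omega_jx/h).\tag{28}
$$

They are admissible for small $h$, they converge weakly to $f$ in $H^{-1}$, and $E_h$ is bounded. By Plancherel's theorem and dominated convergence,

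$$
\limsup_{h\to0}\|U_h^0-f\|_{H^{-1}}\le\sum_j\frac{\|B_j\|}{\omega_j}.\tag{29}
$$

In the same way,

$$
p_h=p+\sum_j\operatorname{Re}\big(\beta_jB_je^{i\omega_jx/h}\big)+o_{L^2}(1),\qquad \beta_j=\frac{m(\omega_j)}{2(1-m(\omega_j))}.
$$

The cross terms in (7) oscillate and tend weakly to $0$. Since $|\beta|^2+\operatorname{Re}\beta=|\beta+\frac12|^2-\frac14$, we obtain

$$
\mu=\sum_j\rho(\omega_j)B_j^2,\qquad \rho(\omega)=\frac18\Big(\frac1{|1-m(\omega)|^2}-1\Big).\tag{30}
$$

The coefficient $\rho$ takes both signs. For $\omega=2\pi l\pm\pi/2$ with $l$ a large integer,

$$
|1-m(\omega)|^2=1\mp\frac2\omega+\frac2{\omega^2},\qquad \rho(\omega)=\pm\frac1{4\omega}+O(\omega^{-2}).\tag{31}
$$

These formulas show that the energy bound is sharp. A second family of data does the same for the exponent $-1$.

**Theorem 3.1.**

*(a) Let $\Lambda(h)\to\infty$ as $h\to0$, however slowly, and let $U^0,\tilde U^0\in H^{-1}$ be arbitrary. For small $h$ there are admissible data such that $U_h^0\to U^0$ strongly in $H^{-1}$ and $E_h\le\Lambda(h)$, but $U_h\to S(s)\tilde U^0$ in $L^1_{\rm loc}(\mathbb R_s;H^{-1}_{\rm loc})$.*

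*(b) There are admissible data such that $E_h\to0$ and $U_h^0\to0$ in $H^r$ for every $r<-1$, but $U_h$ converges to a nonzero KdV solution.*

*Proof.* (a) Choose $f_n,\tilde f_n\in C_c^\infty$ converging in $H^{-1}$ to $U^0$ and $\tilde U^0$ respectively. For fixed $n$, let $\eta\in C_c^\infty$ equal $1$ on the support of $\tilde f_n-f_n$, and put $b_\pm=\frac12\big(\eta\pm(\tilde f_n-f_n)\big)$. Then $b_+^2-b_-^2=\tilde f_n-f_n$. In (28) take

$$
f=f_n,\qquad \omega_\pm=2\pi l\pm\pi/2,\qquad B_\pm=|\rho(\omega_\pm)|^{-1/2}b_\pm .
$$

By (30) and (31), $\mu=\tilde f_n-f_n$, and the right side of (29) is $O(l^{-1/2})$. We fix $l$ so large that it is less than $1/n$. By Theorem 2.2(i), the corresponding solutions converge to $S(s)\tilde f_n$ as $h\to0$.

The topology of this convergence is given by a metric. We can therefore choose $h_n\downarrow0$ so that, for $h\le h_n$, the $n$-th family has three properties:

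- its data are within $1/n$ of $f_n$ in $H^{-1}$;
- its energy is at most $\Lambda(h)$;
- its solution is within $1/n$ of $S(s)\tilde f_n$.

We use the $n$-th family for $h_{n+1}<h\le h_n$. Continuity of $S$ completes the proof.

(b) Take $U_h^0=h^{-1/2}B(x)\cos(h^{-1/2}x)$ with $0\ne B\in C_c^\infty$. These data are bounded in $H^{-1}$, tend to $0$ in $H^r$ for $r<-1$, and have $E_h=O(h)$. Now $p_h=B\sin(h^{-1/2}x)+o_{L^2}(1)$, so $\mu=B^2/2$. By Theorem 2.2(i), the limit is $S(s)(B^2/2)$. ∎

**Remark 3.2.** The mechanism in (b) is the one behind Molinet's ill-posedness theorem [18], and it gives a nonnegative correction. The effect in (a) is caused by the delay. It can have either sign, and it survives strong convergence in $H^{-1}$.

## 4 The delay BSQ equation

With the parameters of [8] and $h=2\xi$, the delay BSQ equation is

$$
\Big(1+\frac{h^2}3\Big)\partial_x(\partial_x+h\partial_y)\log a=\frac{a(x+h,y+\frac{h^2}2)+a(x-h,y-\frac{h^2}2)-2a(x,y)}{h^2},
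$$

where $a=1+\frac{h^2}2U$. It contains a delay in the time variable $y$. We prescribe data on the line $y=hx/2$, which is parallel to the shift.

In the variables $X=x$, $Y=y-hx/2$ and $R=2h^{-2}\log a$, the equation becomes

$$
R_{YY}+\Omega_h^2R=\Omega_hn_hF_h(R),\qquad F_h(R)=\frac8{h^4}\Big(e^{h^2R/2}-1-\frac{h^2R}2\Big).
$$

Here $\Omega_h\ge0$ and $n_h$ are the Fourier multipliers in $X$ with symbols given by

$$
\Omega_h^2=\frac{4k^2}{1+h^2/3}\Big(\frac13+\frac{1-|m(hk)|^2}{h^2}\Big),\qquad n_h=\frac{k^2|m(hk)|^2}{(1+h^2/3)\,\Omega_h}.
$$

For $z=R+i\Omega_h^{-1}R_Y$, it takes the form

$$
z(Y)=e^{-iY\Omega_h}z(0)+i\int_0^Ye^{-i(Y-Y')\Omega_h}n_hF_h(\operatorname{Re}z(Y'))\,dY'.\tag{32}
$$

For $h=0$ we set $\Omega_0^2=k^2(4+k^2)/3$, $n_0=k^2/\Omega_0$ and $F_0(R)=R^2$. Then (32) is the BSQ equation

$$
-4R_{XX}+3R_{YY}+3(R^2)_{XX}+R_{XXXX}=0 .
$$

**Proposition 4.1.** *Let $z_0\in C([0,T];H^1)$ solve (32) with $h=0$, and let $z_h(0)\to z_0(0)$ in $H^1$. For small $h$, (32) has a unique solution $z_h\in C([0,T];H^1)$, and $z_h\to z_0$ in this space. In particular, $U_h\to\operatorname{Re}z_0$ in $C([0,T];H^1)$.*

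*Proof.* We have

$$
|k|\min(|k|,h^{-1})\le C\Omega_h,\qquad k^2|m(hk)|^2\le\min(k^2,4h^{-2}).
$$

Hence $n_h$ is bounded uniformly in $h$ and $k$. The symbols converge pointwise. Thus $e^{-iY\Omega_h}$ and $n_h$ converge strongly, uniformly for $|Y|\le T$ and on compact subsets of $H^1$.

On bounded subsets of the algebra $H^1$, the maps $F_h$ are uniformly Lipschitz and converge uniformly to $F_0$. It follows that (32) is locally solvable, and that $z_0$ satisfies it, with initial value $z_h(0)$, up to an error $o(1)$ in $C([0,T];H^1)$. As long as $\|z_h-z_0\|_{H^1}\le1$, we have

$$
\|z_h(Y)-z_0(Y)\|_{H^1}\le o(1)+C\int_0^Y\|z_h-z_0\|_{H^1}\,dY' .
$$

Gronwall's inequality and continuation prove the convergence of $z_h$. Finally, $U_h=R+\frac{h^2}4F_h(R)$ with $R=\operatorname{Re}z_h$. ∎

## 5 Conclusions

The KdV limit of the delay KdV equation holds for every initial value in $H^{-1}$ and on every bounded time interval. For weakly convergent data of bounded rescaled energy, formula (7) determines the limiting initial value. If the energy is allowed to grow at any rate, every KdV solution can occur as the limit, whatever the $H^{-1}$ limit of the data. The delay BSQ equation converges on each compact interval of existence of an $H^1$ solution of the BSQ equation.

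Our KdV theorem concerns the choice $\sigma=0$, for which the KdV limit was stated in [8]. We have not treated the KdV limit with $\sigma\ne0$, the delay-difference equations, or the delay KP equation. Extending the smoothing estimate of subsection 2.4 to these equations is a natural next problem.
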